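\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\oU}{\overline{U}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
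\DeclareMathOperator{\red}{red}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Uniformity of stably integral points]{Fibered powers of open varieties and uniformity of stably integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lang--Vojta conjecture implies uniform bounds for stably integral points on quasi-projective varieties of any dimension. For complements of ample divisors in abelian varieties this confirms an expectation of Abramovich and Matsuki, who treated principally polarized surfaces. The geometric input is an unconditional fibered power theorem, valid for every family of varieties of log general type, that keeps track of integral points.
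\end{abstract}

\maketitle

\section{Introduction}

In \cite{CHM97}, Caporaso, Harris and Mazur deduce from Lang's conjecture that the number of rational points on a curve of genus $g\ge 2$ is bounded in terms of $g$ and the number field. Their argument rests on a geometric fact: a high fibered power of a family of such curves dominates a variety of general type. This was extended to surfaces by Hassett \cite{Has96} and to all dimensions by Abramovich \cite{Abr97a}. As a result, Lang's conjecture is known to imply its own uniform version in every dimension, with bounds that depend on the number field only through its degree \cite{Pac97,AV96}.

One would like to know whether the Lang--Vojta conjecture, which predicts that integral points on a variety of log general type are not Zariski dense, has the same property. Some care is needed, since rescaling a Weierstrass equation makes any finite set of rational points integral. Abramovich \cite{Abr97b} therefore counts the \emph{stably integral} points, those that remain integral after stable reduction, and shows that Lang--Vojta bounds their number on elliptic curves; see also \cite{Pac99}. Abramovich and Matsuki \cite{AM01} pose the general problem and solve it for the complement of the theta divisor in a principally polarized abelian surface. They expect the same result for abelian varieties of any dimension and any polarization degree, and leave this open. The best result that we know of for general varieties is due to Ascher, DeVleming and Turchet \cite{ADT22}, and builds on the fibered power theorem of \cite{AT16} for stable families. Under Lang--Vojta, they bound the number of stably integral points on pointed curves, and on stable surface pairs all of whose reductions have almost ample log cotangent sheaf. In higher dimension they confine the points to a proper closed subset of bounded degree. In this article we solve the problem for abelian varieties, and obtain the solution from a uniformity theorem for arbitrary quasi-projective varieties.

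The difficulty lies in the induction on dimension. Once the points are confined to a subvariety, one needs them to be stably integral on that subvariety. If stable integrality is defined through the moduli of stable pairs, this is the subvariety property asked for in \cite{ADT22}. We show in Example \ref{exa:stable pairs} that it fails in general, and that uniformity fails with it. We therefore test stable integrality on curves, so that the subvariety property holds automatically. The work then moves to the fibered power theorem, where we have to produce a test curve through every general point that comes close to the boundary.

\subsection{Main theorems}

Let $U\subseteq\bP^r$ be a locally closed subset over $\overline{\Q}$, with boundary $\partial U=\oU\setminus U$. Its \emph{complexity} is the larger of the degrees of $\oU$ and $\partial U$. Given a non-archimedean place $v$, a \emph{$v$-cusp} of $U$ is a residue disc on an algebraic curve mapping to $\oU$ that contains exactly one point over $\partial U$ (see Definition \ref{defi:cusp}). For a finite set $S$ of primes, a point of $U$ is \emph{stably $S$-integral} if it lies on no $v$-cusp for any $v$ away from $S$. On a hyperbolic curve these are exactly the points that are integral on the stable model (Proposition \ref{prop:curves}). On a projective variety every point is stably integral. We call $U$ \emph{hyperbolic} if all its positive-dimensional closed subvarieties are of log general type.

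\begin{thm}[uniformity]\label{main:uniformity}
Assume the Lang--Vojta conjecture. Given $r,\delta,d$ and $S$, there is an integer $N$ with the following property. Let $L$ be a number field of degree at most $d$, and let $U\subseteq\bP^r$ be a locally closed subset of complexity at most $\delta$ defined over $L$. Then the stably $S$-integral points of $U(L)$ lie in a closed subset of $U$ of degree at most $N$, no positive-dimensional component of which is of log general type. In particular, if $U$ is hyperbolic, there are at most $N$ such points.
\end{thm}

Nothing is assumed about the singularities of $U$, its compactification, or its reductions. For projective $U$ we recover the uniformity theorem of \cite{AV96}. For curves we recover that of \cite{ADT22}, now over all fields of bounded degree.

By a theorem of Faltings \cite{Fal91}, the complement of an ample divisor in an abelian variety has finitely many integral points. Our second result is the uniform version expected in \cite{AM01}.

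\begin{thm}[abelian varieties]\label{main:abelian}
Assume the Lang--Vojta conjecture. Given $g,\delta,d$ and $S$, there is an integer $N$ with the following property. Let $A$ be an abelian variety of dimension $g$ over a number field $L$ of degree at most $d$, and let $D$ be an ample effective divisor on $A$ with $D^g\le\delta$. Let $L'/L$ be a finite extension over which $A$ has semi-abelian reduction. Then at most $N$ points of $A(L)$ are disjoint from the closure of $D$ in the N\'eron model of $A$ over $\cO_{L',S}$.
\end{thm}

The same bound holds if the N\'eron model is replaced by Alexeev's stable model \cite{Ale02}, which is the one used in \cite{AM01}; see Proposition \ref{prop:abelian}.

We also obtain a statement about ordinary integral solutions of polynomial equations with parameters.

\begin{thm}[affine families]\label{main:affine}
Assume the Lang--Vojta conjecture. Let $\cB$ be an affine scheme of finite type over $\Z$ and let $\cU\subseteq\bA^r_{\cB}$ be a closed subscheme. Suppose that for every $b\in\cB(\overline{\Q})$, every morphism from $\Gm$ to the fiber $U_b$ is constant. Given $d$ and $S$, there is an integer $N$ such that
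\[\#\,\cU_b(\cO_{L,S})\le N\]
for every number field $L$ of degree at most $d$ and every $b\in\cB(\cO_{L,S})$ for which $U_b$ is hyperbolic.
\end{thm}

The hypothesis on $\Gm$ holds whenever all the fibers are hyperbolic. It cannot be dropped even for a single fiber (Example \ref{exa:one fiber}).

Like their predecessors, these three theorems are conditional on the Lang--Vojta conjecture in all dimensions. That conjecture follows from Vojta's main conjecture \cite{Voj87}. The latter is the subject of the recent preprint \cite{Ope26}, which we have not examined and do not use.

\subsection{Other results}

The main theorems are deduced from the following statement, which is unconditional.

\begin{thm}[see Theorem \ref{thm:fibered power}]\label{main:fibered power}
Let $U\to B$ be a morphism of varieties over $\overline{\Q}$ whose generic fiber is geometrically integral, positive-dimensional and of log general type. Then for some $n$ there are a dense open subset $O$ of the fibered power $U^n_B$ and a dominant morphism $\Psi\colon O\to W$ to a positive-dimensional variety of log general type, such that at every place of sufficiently large residue characteristic, $\Psi$ sends tuples of stably integral points of the fibers to integral points of $W$.
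\end{thm}

The theorem of \cite{AT16} concerns stable families over a projective base whose general fiber has canonical singularities off the boundary. The families of subvarieties that arise in our induction are not of this kind, and their log canonical models may vary less than they do.

To construct $W$, we lower the boundary coefficients to some $c<1$ and take the log canonical model. This is the construction behind the reduction morphisms of \cite{ABIP23,MZ23}; we need it only over the generic point of $B$, where \cite{BCHM10} suffices. It leads to a stable family of maximal variation, which we make log smooth. On the log smooth model we keep as boundary only the divisor $H$ formed by the horizontal components of log discrepancy less than $1$.

Two facts about $H$ then give the theorem. The first (Theorem \ref{thm:quotient}) is that $H$ is large enough for finite quotients of high fibered powers to be of log general type. As in \cite{AT16}, the positivity comes from \cite{KP17,PX17}, and as in \cite{CHM97}, the quotient is handled with forms that vanish along fixed loci. The second (Proposition \ref{prop:cusps}) is that $H$ is small enough for every general point reducing into it to lie on a cusp of the original fiber $U_b$.

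\subsection{Outline}

Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:stably integral} defines stably integral points and compares them with integral points on models. Section \ref{sec:quotients} constructs pluricanonical forms on quotients of fibered powers, and Section \ref{sec:fibered power} proves the fibered power theorem. The main theorems follow in Section \ref{sec:uniform}. Section \ref{sec:examples} gives two families in which integral points are not uniformly bounded.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k=\overline{\Q}$, and number fields are subfields of $k$. Varieties are geometrically integral and quasi-projective, and are defined over $k$ unless another field is named.

\subsection{Notation and conventions}\label{ss:notation}

A \emph{place} $v$ is a non-archimedean place of $k$. We write $p(v)$ for its residue characteristic and $R_v$ for its valuation ring, which is henselian with algebraically closed residue field. A statement holds for \emph{almost all} $v$ if it holds whenever $p(v)$ lies outside some finite set. For a finite set $S$ of primes we put $\cO_{L,S}=\cO_L[1/p:p\in S]$. We write $a(E,X,\Delta)$ for the \emph{log} discrepancy of a divisor $E$ over a pair $(X,\Delta)$.

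The degree of a locally closed subset of $\bP^r$ is the sum of the degrees of the irreducible components of its closure. A closed subset of degree at most $\delta$ defined over $K$ is the zero set of forms of degree $\delta$ with coefficients in $K$. By B\'ezout's inequality, bounded complexity is preserved by passing to irreducible components and by intersecting with closed subsets of bounded degree.

Products of projective spaces carry the Segre embedding. If $Z$ is a closed subvariety of such a product and $Z_j$ is its image in the $j$-th factor, then
\begin{equation}\label{eq:projection degree}
\deg Z_j\le\deg Z.
\end{equation}
Indeed, if $h=\sum h_i$ is the sum of the hyperplane classes and $a=\dim Z_j$, then $h^{\dim Z}\cdot Z\ge h_j^a\cdot h^{\dim Z-a}\cdot Z\ge\deg Z_j$.

If $U\to B$ is a morphism of varieties with geometrically integral generic fiber, $U^n_B$ denotes the unique component of the $n$-fold fiber product that dominates $B$.

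\subsection{Varieties of log general type}

A \emph{log smooth model} of a variety $U$ is a smooth projective variety $P$ with a reduced simple normal crossing (snc) divisor $\Delta$ and a proper birational morphism $P\setminus\Delta\to U$. We say that $U$ is \emph{of log general type} if $K_P+\Delta$ is big; this does not depend on the model. If $P\to\oU$ is a morphism, as we may always arrange, then $\Delta$ is the preimage of $\partial U$.

\begin{lemma}\label{lem:general fiber}
Let $U\to B$ be a morphism of varieties whose generic fiber is geometrically integral and not of log general type. Then no fiber over a suitable dense open subset of $B$ is of log general type.
\end{lemma}

\begin{proof}
A log smooth model of the generic fiber spreads out to a log smooth projective family of models of the fibers. In such a family the volume of $K_{P_b}+\Delta_b$ is constant by \cite[Theorem 1.8]{HMX13}.
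\end{proof}

\begin{lemma}\label{lem:product}
Let $Z_1,\dots,Z_l$ be positive-dimensional varieties of log general type, and let $Z\subseteq\prod Z_j$ be a closed subvariety that dominates every factor. Then $Z$ is of log general type.
\end{lemma}

\begin{proof}
Choose log smooth models $(P_j,\Delta_j)$ of $Z_j$ and $(P,\Delta)$ of $Z$ such that the projections give morphisms $\pi_j\colon P\to P_j$. Then $\pi_j^{-1}(\Delta_j)\subseteq\Delta$. Since each $\pi_j$ is dominant, the line bundle of $\sum\pi_j^*(K_{P_j}+\Delta_j)$ embeds into a tensor power of $\Omega^1_P(\log\Delta)$. It is big, because each $K_{P_j}+\Delta_j$ is ample plus effective and $P\to\prod P_j$ is generically finite onto its image. By \cite[Theorem 7.11]{CP19}, if a tensor power of $\Omega^1_P(\log\Delta)$ contains a big line bundle, then $K_P+\Delta$ is big.
\end{proof}

\subsection{Integral points}

A \emph{model} of a variety $V$ is a separated scheme $\cV$ of finite type over some $\cO_{K,S}$ with $\cV\otimes k\cong V$. For $p(v)\notin S$, a point of $V(k)$ is \emph{$v$-integral} if it lies in $\cV(R_v)$. Morphisms of varieties extend to models after enlarging $K$ and $S$. Hence two models define the same notion for almost all $v$, and a morphism preserves $v$-integrality for almost all $v$. We accordingly omit the model from statements about almost all places.

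\begin{conj}[Lang--Vojta]\label{conj:LV}
If $\cV$ is a model over $\cO_{K,S}$ of a positive-dimensional variety $V$ of log general type, then $\cV(\cO_{K,S})$ is not Zariski dense in $V$.
\end{conj}

\subsection{Families of stable pairs}

We use stable pairs and stable families in the sense of \cite{Kol23}, with boundary $c\Delta$, where $\Delta$ is reduced and $c\in(\frac12,1)$ is a fixed rational number. If the base is smooth and the generic fiber is normal, then the total space is normal.

\begin{thm}\label{thm:stable}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorems 4.1 and 4.8]{Kol23})} Over reduced bases, stable families with given dimension, coefficient and volume are represented by a proper Deligne--Mumford stack $\cK$.
\item \textup{(\cite[Theorem 4.54 and Corollary 4.55]{Kol23})} If $g\colon(Z,c\Delta)\to T$ is a stable family with normal generic fiber over a smooth variety, and $\Sigma\subseteq T$ is an snc divisor, then $(Z,c\Delta+g^*\Sigma)$ is log canonical.
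\item \textup{(\cite[Proposition 2.15]{PX17}, based on \cite{KP17})} If moreover $T$ is projective and $T\to\cK$ is generically finite onto its image, then $K_{Z/T}+c\Delta$ is big.
\end{enumerate}
\end{thm}

\subsection{Log smooth morphisms}

Let $Y$ and $T$ be smooth projective varieties with reduced snc divisors $\Lambda$ and $\Sigma$. A surjective morphism $f\colon(Y,\Lambda)\to(T,\Sigma)$ is \emph{log smooth} if $f^{-1}(\Sigma)\subseteq\Lambda$ and $f^*\Omega^1_T(\log\Sigma)$ is a subbundle of $\Omega^1_Y(\log\Lambda)$. Over $T\setminus\Sigma$, the morphism $f$ is then smooth and $\Lambda$ is a relative snc divisor. In particular, every component of $\Lambda$ either lies over $\Sigma$ or is \emph{horizontal}, that is, dominates $T$. Toroidal morphisms in characteristic zero are log smooth, so weak toroidalization gives the following.

\begin{thm}[{\cite[Theorem 1.1]{ADK13}}]\label{thm:toroidal}
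Let $Z\to T_0$ be a surjective morphism of projective varieties and let $Z_0\subsetneq Z$ be closed. There are birational morphisms $\mu\colon Y\to Z$ and $T\to T_0$ and a compatible log smooth morphism $(Y,\Lambda)\to(T,\Sigma)$ such that $\mu$ embeds $Y\setminus\Lambda$ as an open subset of $Z\setminus Z_0$.
\end{thm}

\section{Stably integral points}\label{sec:stably integral}

In this section we define stably integral points. We then show that they include the integral points on the models that appear in the main theorems.

\subsection{Cusps}

\begin{defi}\label{defi:cusp}
Let $U\subseteq\bP^r$ be locally closed, let $x\in U(k)$ and let $v$ be a place. A \emph{$v$-cusp of $U$ through $x$} consists of
\begin{enumerate}
\item a smooth affine $R_v$-scheme $C$ of relative dimension one with $C_k$ connected,
\item two sections $\sigma,\tau\in C(R_v)$ with the same reduction $o$, and
\item a morphism $\varphi\colon C_k\to\oU$ with $\varphi(\sigma)=x$ and $\varphi^{-1}(\partial U)=\{\tau\}$ as sets.
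\end{enumerate}
Its \emph{degree} is the degree of the curve $\varphi(C_k)$. We say that $x$ is \emph{stably integral at $v$} if it lies on no $v$-cusp, and \emph{stably $S$-integral} if this holds whenever $p(v)\notin S$.
\end{defi}

To give $\varphi$ is to give a morphism $C_k\setminus\{\tau\}\to U$ that sends $\sigma$ to $x$ and does not extend over $\tau$. Thus stable integrality does not depend on the embedding of $U$. For Theorem \ref{main:affine} we need a weaker condition, which only excludes cusps of small degree.

\begin{defi}
A \emph{gauge} is a function $\ve$ from the set of primes to $\Z_{\ge0}\cup\{\infty\}$ such that $\ve(p)\to\infty$ as $p\to\infty$. A point $x\in U(k)$ is \emph{$\ve$-integral} if for every place $v$ it lies on no $v$-cusp of degree at most $\ve(p(v))$.
\end{defi}

Stably $S$-integral points correspond to the gauge that is $0$ on $S$ and $\infty$ elsewhere.

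\begin{lemma}\label{lem:functorial}
Let $\ve$ be a gauge.
\begin{enumerate}
\item An $\ve$-integral point of $U$ is $\ve$-integral on every closed subset of $U$ containing it.
\item If $x$ is $\ve$-integral on $U$ and $\gamma\in\Gal(k/\Q)$, then $\gamma(x)$ is $\ve$-integral on $\gamma(U)$.
\item If $x_j$ is $\ve$-integral on $U_j$ for $1\le j\le l$, then $(x_j)$ is $\ve$-integral on $\prod U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cusp of a closed subset of $U$ is a cusp of $U$, which gives (1). For (2), note that $\gamma$ permutes the places over each prime. For (3), consider a cusp through $(x_j)$. Some projection sends $\varphi(\tau)$ into $\partial U_j$, and composing with it gives a cusp through $x_j$. By \eqref{eq:projection degree} the degree does not increase.
\end{proof}

\subsection{Comparison with models}

A $v$-cusp is defined over the discrete valuation ring $R_v\cap K$ for every sufficiently large number field $K$. It is therefore also defined over the strict henselization $R\subseteq R_v$ of that ring, which has the same residue field as $R_v$. Over $R$ the scheme $C$ is a regular surface. Its special fiber $C_s$ and the section $\tau$ form an snc divisor, and the indeterminacy of a rational map from $C$ to a projective $R$-scheme can be resolved by blowing up closed points.

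We first check that for curves our definition is the one of \cite{Abr97b,ADT22}. The argument is the usual proof of the N\'eron mapping property for hyperbolic curves, cf.\ \cite{LT16}.

\begin{prop}\label{prop:curves}
Let $X$ be a smooth projective curve and $D$ a reduced divisor with $\deg(K_X+D)>0$. Let $(\cX,\cD)$ be the stable model over $R_v$. A point $x$ of $X\setminus D$ is stably integral at $v$ if and only if its reduction does not lie on $\cD$.
\end{prop}

\begin{proof}
If $x$ has the same reduction as a marked point, then a small affine neighborhood of that reduction in $\cX$ is a cusp through $x$.

Conversely, take a cusp through $x$ and work over a ring $R$ as above over which $(\cX,\cD)$ is also defined. It is enough to show that $C\dashrightarrow\cX$ is defined at $o$, since then $x$ and $\varphi(\tau)\in D$ have the same reduction. Suppose it is not, and resolve it over $o$ with the least number of point blowups. The last exceptional curve $E$ is not contracted in $\cX$. It meets the rest of the total transform of $C_s+\tau$ in at most two points; let $E^\circ$ be their complement.

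The pullback of the Cartier divisor $\cD$ is supported on that total transform and does not contain $E$, so it misses $E^\circ$. Suppose that a point of $E^\circ$ maps to a node, with \'etale local equation $ab=\pi^m$ for a uniformizer $\pi$. Near that point the pullbacks of $a$ and $b$ are non-units with divisors supported on $E$. Both then vanish on $E$, so $E$ is contracted, which is false. Thus $E^\circ$, which contains $\Gm$, maps non-constantly to a component of a stable curve with its special points removed. This is impossible.
\end{proof}

Next we treat abelian varieties. As in \cite{AM01}, the tool is the N\'eron model.

\begin{prop}\label{prop:abelian}
Let $A$ be an abelian variety over a number field $K$ and let $D$ be an effective divisor on $A$. Suppose that the identity component $\cA^0$ of the N\'eron model over $R_0=R_v\cap K$ is semi-abelian. Let $\cP$ be a separated $R_0$-scheme with generic fiber $A$ on which $\cA^0$ acts, extending the action by translations. If $x\in\cP(R_0)$ is disjoint from the closure of $D$, then $x$ is stably integral on $A\setminus D$ at $v$.
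\end{prop}

Both the N\'eron model and the stable model of \cite{Ale02} carry such an action.

\begin{proof}
Suppose that there is a cusp through $x$, defined over $R_1=R_v\cap K_1$ for a finite extension $K_1/K$. By the N\'eron mapping property, $\varphi-x$ extends to a morphism from $C$ to the N\'eron model over $R_1$, and this morphism sends $\sigma$ to the zero section. After shrinking $C$ around $o$ it lands in the identity component, which is $\cA^0\otimes R_1$ by \cite[\S7.4, Corollary 4]{BLR90}. Composing with the orbit map $a\mapsto a\cdot x$, we extend $\varphi$ to a morphism $C\to\cP$. Hence $x$ and $\varphi(\tau)\in D$ have the same reduction, a contradiction.
\end{proof}

Finally, a cusp through an integral point of an affine scheme forces a rational curve in the special fiber.

\begin{prop}\label{prop:affine}
Let $\cU\subseteq\bA^r_{R_v}$ be a closed subscheme. Suppose that $x\in\cU(R_v)$ lies on a $v$-cusp of the generic fiber of degree $e$. Then the special fiber of $\cU$ contains a curve of degree at most $e$ whose normalization is $\Gm$ or $\bA^1$.
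\end{prop}

\begin{proof}
Work over $R$ as above. Shrink $C$ so that $C_s$ is irreducible and $C\dashrightarrow\bP^r_R$ is defined away from $o$. Let $\widetilde C\to C$ be a nonempty sequence of point blowups over $o$ after which this map becomes a morphism $\widetilde\varphi$, and let $\Gamma$ be the fiber over $o$. The total transform of $C_s+\tau$ is an snc divisor whose dual graph is a tree. The pullback $\Pi$ of the hyperplane at infinity is supported on it and contains the strict transform of $\tau$.

If a connected component $\Pi_0$ of the divisor $\Pi$ were contained in $\Gamma$, then $\Pi_0^2=\Pi\cdot\Pi_0\ge0$, whereas the intersection form on $\Gamma$ is negative definite. So every connected component of $\Pi$ contains the strict transform of $C_s$ or of $\tau$, and there are at most two of them.

Since $x$ is integral, the lift of $\sigma$ meets $\Gamma$ outside $\Pi$. As $\Gamma$ is connected and meets $\Pi$, some component $E$ of $\Gamma$ meets $\Pi$ without being contained in it. Then $\Pi\cdot E>0$, so $\widetilde\varphi(E)$ is a curve. Because the dual graph is a tree, $E$ meets each connected component of $\Pi$ at most once. Thus $E\setminus\Pi$ is $\Gm$ or $\bA^1$, and so is the normalization of $\widetilde\varphi(E)\cap\bA^r$. This curve lies in the flat limit of the closure of $\varphi(C_k)$. It therefore has degree at most $e$ and lies in $\cU$.
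\end{proof}

\section{Quotients of fibered powers}\label{sec:quotients}

This section provides the variety $W$ in Theorem \ref{main:fibered power}. We fix a log smooth morphism $f\colon(Y,\Lambda)\to(T,\Sigma)$ with geometrically integral generic fiber of positive dimension, and a sum $H$ of distinct horizontal components of $\Lambda$. Put
\begin{equation}\label{eq:M}
M=K_Y+H+f^{-1}(\Sigma)_{\red}-f^*(K_T+\Sigma).
\end{equation}
Write $Y_n=Y^n_T$, with projections $\pr_i\colon Y_n\to Y$.

Let $G$ be a finite group that acts on the field $k(Y)$ by $k$-automorphisms and preserves $k(T)$. We do not assume that it acts regularly on $Y$, or that it respects $H$. It acts diagonally on $k(Y_n)$. Choose a birational morphism $\rho\colon V\to Y_n$ from a normal projective variety on which this action is regular; for instance, normalize the closure of the image of $(\gamma)_{\gamma\in G}\colon Y_n\dashrightarrow\prod_G Y_n$. Set
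\begin{equation}\label{eq:W}
V^\circ=V\setminus\bigcup_{\gamma\in G}\bigcup_{i=1}^n(\pr_i\circ\rho\circ\gamma)^{-1}(H),\qquad W=V^\circ/G.
\end{equation}

\begin{thm}\label{thm:quotient}
If $M$ is big, then $W$ is of log general type for all sufficiently large $n$.
\end{thm}

We work with valuations, which spares us any analysis of the singularities of $Y_n$ or $W$. For a rational $l$-canonical form $\omega$ and a divisorial valuation $w=\ord_E$ of a function field, set
\[\lambda_w(\omega)=1+\tfrac1l\ord_E(\omega),\]
with $\lambda_w(0)=\infty$. The value of $\lambda_w$ on a product of forms is a weighted average of its values on the factors, and its value on a sum is at least the minimum. Suppose that $\omega$ comes from a subfield of finite index, on which $w$ restricts to $e$ times a divisorial valuation $w'$. Then the ramification formula reads
\begin{equation}\label{eq:ramification}
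\lambda_w(\omega)=e\,\lambda_{w'}(\omega).
\end{equation}

\begin{lemma}\label{lem:forms}
Suppose that $M$ is big and that $G$ acts faithfully on $k(Y)$. For all sufficiently large $n$, there are pluricanonical forms on $Y_n$ of a common positive degree whose ratios generate $k(Y_n)$, such that each of them satisfies the following for every divisorial valuation $w$ of $k(Y_n)$:
\begin{enumerate}
\item $\lambda_w\ge0$;
\item $\lambda_w\ge1$ if $w$ has a center on $V^\circ$;
\item $\lambda_w\ge|G|$ if the inertia group of $w$ in $G$ is nontrivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $h\in k(Y)$ with $\gamma h\ne h$ for all $\gamma\ne1$. Let $\Phi$ be an effective divisor on $Y$ outside which $h$ is regular and every $\gamma h-h$ with $\gamma\neq1$ is a unit. Choose a nonzero rational top form $\theta$ on $T$ and an effective divisor $Q$ with $\divi(\theta)+Q\ge0$. Since $M$ is big, for some $m\ge1$ there are nonzero sections $s_0,\dots,s_q$ of $mM$ whose ratios generate $k(Y)$ and whose divisors of zeros are all at least $\Phi+f^*Q$. We regard them as relative $m$-canonical forms. For $n\ge m|G|$ consider the $m$-canonical forms
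\[\omega=\theta^{\otimes m}\otimes\pr_1^*s_{j_1}\otimes\dots\otimes\pr_n^*s_{j_n},\qquad 0\le j_1,\dots,j_n\le q.\]
Their ratios generate each $\pr_i^*k(Y)$, and hence $k(Y_n)$.

Fix $w$, and let $z\in Y_n$ be the generic point of its center. Let $\theta_0$ generate $\cO(K_T+\Sigma)$ at the image of $z$, let $\xi_i$ generate $\cO(M)$ at $\pr_i(z)$, and put $\xi=\theta_0\otimes\pr_1^*\xi_1\otimes\dots\otimes\pr_n^*\xi_n$. The function $\theta/\theta_0$ has divisor at least $\Sigma-Q$ near the image of $z$. Writing $w(\Sigma)$ and $w(Q)$ for the values on the pullbacks of these divisors, we get
\begin{equation}\label{eq:estimate}
\lambda_w(\omega)\ge\lambda_w(\xi)+w(\Sigma)+\Bigl(\frac nm-1\Bigr)w(Q)+\frac1m\sum_{i=1}^n w(\pr_i^*\Phi).
\end{equation}

We claim that $\lambda_w(\xi)\ge0$. The sheaf $\cO(M)$ is contained in the determinant of $\Omega^1_Y(\log\Lambda)/f^*\Omega^1_T(\log\Sigma)$, so each $\xi_i$ lifts locally to a logarithmic form on $Y$. Hence $\xi$ is a linear combination, with coefficients in $\cO_{Y_n,z}$, of wedge products of forms $du/u$ with $u\in k(Y_n)^\times$. Such a wedge product has at most a simple pole along any divisor, which proves the claim. All terms on the right of \eqref{eq:estimate} are now nonnegative, and (1) follows.

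For (2), note that $\pr_i(z)\notin H$ for all $i$. If $z$ lies over $\Sigma$, then $w(\Sigma)\ge1$. Otherwise $Y_n$ is smooth at $z$ and $\xi$ is a regular top form there, so $\lambda_w(\xi)\ge1$.

For (3), let $\gamma\ne1$ lie in the inertia group, so that $w(\gamma u-u)>0$ whenever $w(u)\ge0$. If $\pr_i(z)\notin\Phi$, then $u=\pr_i^*h$ violates this. Thus $w(\pr_i^*\Phi)\ge1$ for every $i$, and \eqref{eq:estimate} gives $\lambda_w(\omega)\ge n/m\ge|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
We may replace $G$ by its image in the automorphism group of $k(Y)$. The pluricanonical forms of positive degree that satisfy conditions (1)--(3) of Lemma \ref{lem:forms} are closed under products, under linear combinations in a fixed degree, and under $G$. By that lemma, every $u\in k(W)=k(Y_n)^G$ is a ratio $\omega_1/\omega_0$ of two such forms. Multiplying both by $\prod_{\gamma\ne1}\gamma\omega_0$ makes the denominator invariant, and then the numerator is invariant too. Taking a common denominator, we find invariant forms of one degree $l$ that satisfy (1)--(3) and whose ratios generate $k(W)$. Being invariant, they come from rational $l$-canonical forms on $W$.

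Let $\omega$ be one of them and let $w'$ be a divisorial valuation of $k(W)$. Let $w$ lie over $w'$. The ramification index is the order of the inertia group, so it is at most $|G|$. By \eqref{eq:ramification} and (1) we have $\lambda_{w'}(\omega)\ge0$. Suppose that $w'$ has a center on $W$. Then $w$ has one on $V^\circ$, and $\lambda_{w'}(\omega)\ge1$: this follows from (2) if the inertia group is trivial, and from (3) otherwise. So on a log smooth model $(P,\Delta)$ of $W$, our forms are sections of $l(K_P+\Delta)$. They define a birational map, and $K_P+\Delta$ is big.
\end{proof}

\section{The fibered power theorem}\label{sec:fibered power}

We now prove Theorem \ref{main:fibered power} in the following more precise form, which bounds the degree of the cusps that have to be excluded.

\begin{thm}\label{thm:fibered power}
Let $B$ be a variety and let $U\subseteq\bP^r\times B$ be a locally closed subvariety whose generic fiber over $B$ is geometrically integral, positive-dimensional and of log general type. Then there are integers $n$ and $e$, a dense open subset $O\subseteq U^n_B$, and a dominant morphism $\Psi\colon O\to W$ to a positive-dimensional variety of log general type, with the following property for almost all $v$.

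If $x=(x_1,\dots,x_n)\in O(k)$ lies over $b$, and no $x_i$ lies on a $v$-cusp of $U_b$ of degree at most $e$, then $\Psi(x)$ is $v$-integral.
\end{thm}

\subsection{Construction of cusps}

Let $f\colon(Y,\Lambda)\to(T,\Sigma)$ and $H$ be as in Section \ref{sec:quotients}. Our cusps will be coordinate lines transversal to $H$. The first lemma gives coordinates in which these lines stay inside the fibers of $f$; it is a form of the standard local description of log smooth morphisms.

\begin{lemma}\label{lem:charts}
Let $m=\dim Y$. There are finitely many \'etale morphisms $\nu_\alpha\colon V_\alpha\to Y$ from affine varieties, each equipped with an \'etale morphism $(y_1,\dots,y_m)\colon V_\alpha\to\bA^m$, such that:
\begin{enumerate}
\item $\nu_\alpha^{-1}(\Lambda)=\{y_1\cdots y_a=0\}$ for some $a\ge1$ depending on $\alpha$;
\item $H=\bigcup_\alpha\nu_\alpha(\{y_1=0\})$;
\item $f\circ\nu_\alpha$ is constant on each connected component of each fiber of $q_\alpha=(y_2,\dots,y_m)$.
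\end{enumerate}
\end{lemma}

\begin{proof}
By quasi-compactness it suffices to work near a closed point $y\in H$. Choose coordinates with $\Lambda=\{y_1\cdots y_a=0\}$ and $\{y_1=0\}\subseteq H$. Near $f(y)$ choose \'etale coordinates $t_1,\dots,t_s$ consisting of equations for the components of $\Sigma$ through $f(y)$ and of units, so that the $dt_j/t_j$ form a basis of $\Omega^1_T(\log\Sigma)$. Since $H$ is horizontal,
\[f^*t_j=\varepsilon_j\prod_{i=2}^a y_i^{a_{ij}}\]
with units $\varepsilon_j$. Reorder the $t_j$ so that the exponent vectors with $j\le s_0$ form a basis of the $\Q$-span of all of them. On an \'etale neighborhood we can extract roots of units, and rescale $y_2,\dots,y_a$ so that $\varepsilon_j=1$ for $j\le s_0$.

For $j>s_0$, the form $d\varepsilon_j/\varepsilon_j$ is then the pullback of $dt_j/t_j$ plus a linear combination of the pullbacks of $dt_1/t_1,\dots,dt_{s_0}/t_{s_0}$. By log smoothness these forms are linearly independent in the fiber of $\Omega^1_Y(\log\Lambda)$ at $y$. The forms $dy_1,\dots,dy_a$ vanish in that fiber. So $dy_1,\dots,dy_a$ and the $d\varepsilon_j$ with $j>s_0$ are independent in the cotangent space, and we may take these $\varepsilon_j$ among the coordinates $y_{a+1},\dots,y_m$. Now every $f^*t_j$ is a monomial in $y_2,\dots,y_m$. Since $(t_1,\dots,t_s)$ is quasi-finite, (3) follows.
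\end{proof}

The next proposition transports these lines to another birational model. This is possible because the lines that meet a subset of codimension two do not fill up the space.

\begin{prop}\label{prop:cusps}
Let $B\to T\setminus\Sigma$ be a morphism from a smooth variety, and let $Y_B,\Lambda_B,H_B$ be the base changes. Let $D\subseteq X\subseteq\bP^r\times B$ be closed subsets and put $U=X\setminus D$. Suppose that $\Xi\subseteq Y_B$ is closed of codimension at least two, and that $\psi\colon Y_B\setminus\Xi\to X$ is a morphism over $B$ with
\begin{equation}\label{eq:sandwich}
H_B\setminus\Xi\subseteq\psi^{-1}(D)\subseteq\Lambda_B.
\end{equation}
Then there are an integer $e$ and a dense open subset $Y_B^\circ\subseteq Y_B\setminus(\Xi\cup\Lambda_B)$ such that the following holds for almost all $v$. If $(y,b)\in Y_B^\circ(k)$ and $y$ is not $v$-integral on $Y\setminus H$, then $\psi(y,b)$ lies on a $v$-cusp of $U_b$ of degree at most $e$.
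\end{prop}

\begin{proof}
Take the charts of Lemma \ref{lem:charts}. The scheme $V_{\alpha,B}=V_\alpha\times_TB$ is \'etale over $Y_B$, and the fibers of
\[q_{\alpha,B}\colon V_{\alpha,B}\to\bA^{m-1}\times B\]
have dimension at most one. Let $\Xi_\alpha\subseteq V_{\alpha,B}$ be the preimage of $\Xi$. The union of the fibers that meet $\Xi_\alpha$ is constructible of dimension at most $\dim Y_B-1$. We obtain $Y^\circ_B$ by removing from $Y_B\setminus(\Xi\cup\Lambda_B)$ the closures of the images of these unions. The images in $\bP^r$, under $\psi$, of the fibers of $q_{\alpha,B}$ with $\Xi_\alpha$ removed form a constructible family. Their closures therefore have degree at most some $e$.

Now spread out the charts. For almost all $v$ we have, over $R_v$, a projective model $\cY$ of $Y$ with a closed subset $\cH$ extending $H$, and affine models $\cV_\alpha$ that are \'etale over both $\cY$ and $\bA^m$, such that $\cH$ is covered by the images of the sets $\{y_1=0\}$.

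Let $(y,b)$ be as in the statement. The reduction of $y$ lies in $\cH$, so it is the image of a point $o$ in the special fiber of some $\cV_\alpha$ with $y_1(o)=0$. By Hensel's lemma, $y$ lifts to $\sigma\in\cV_\alpha(R_v)$ with reduction $o$. Let $C\subseteq\cV_\alpha$ be the closed subscheme
\[y_2=y_2(\sigma),\quad\dots,\quad y_m=y_m(\sigma).\]
Then $y_1\colon C\to\bA^1_{R_v}$ is \'etale, so $C$ is smooth over $R_v$ and normal. By Hensel's lemma again, $C\cap\{y_1=0\}$ has a section $\tau$ through $o$, which is open and closed in it. After replacing $C$ by an affine neighborhood of $o$, we may assume that $C_k$ is connected and that $C\cap\{y_1=0\}=\tau$.

By Lemma \ref{lem:charts}(3), $C_k\times\{b\}$ lies in a fiber of $q_{\alpha,B}$. This fiber misses $\Xi_\alpha$ by the choice of $Y_B^\circ$. So $\varphi=\psi(\nu_\alpha(\cdot),b)$ is a morphism $C_k\to X_b$ with $\varphi(\sigma)=\psi(y,b)$. Since $y\notin\Lambda$, the functions $y_2,\dots,y_a$ are nonzero constants on $C_k$. Thus $\tau$ is the only point of $C_k$ that maps into $\Lambda$, and it maps into $H$. By \eqref{eq:sandwich} we get $\varphi^{-1}(D_b)=\{\tau\}$. This is the required cusp, and its degree is at most $e$.
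\end{proof}

\subsection{Passing to maximal variation}

The following reduction is familiar from \cite{CHM97,Abr97a,AT16}. We include a proof because we need the Galois action.

\begin{lemma}\label{lem:descent}
Let $\kappa$ be a finitely generated extension of $k$ and let $(Z_\kappa,c\Delta_\kappa)$ be a klt stable pair over $\kappa$. There are a finite Galois extension $\kappa'/\kappa$ with group $G$, a stable family $(Z,c\Delta)\to T$ over a smooth projective variety with generically finite moduli map, an inclusion $k(T)\subseteq\kappa'$, and an isomorphism
\[(Z,\Delta)\times_T\Spec\kappa'\cong(Z_\kappa,\Delta_\kappa)\otimes_\kappa\kappa',\]
such that the action of $G$ on the function field of $Z_\kappa\otimes\kappa'$ preserves $k(T)$ and $k(Z)$.
\end{lemma}

\begin{proof}
Let $\cK$ be the stack of Theorem \ref{thm:stable}(1), and let $\kappa_0\subseteq\kappa$ be the residue field of the point of its coarse space defined by our pair. By \cite[Th\'eor\`eme 16.6]{LMB00} there is a finite surjective morphism $\cK'\to\cK$ from a scheme, which is then proper. Lift $\Spec\overline\kappa\to\cK$ to $\cK'$. The residue field of the image is a finite extension of $\kappa_0$ inside $\overline\kappa$; let $F_1$ be its Galois closure. We obtain a stable pair $(Z_1,c\Delta_1)$ over $F_1$ and an isomorphism $\iota$ from it to $(Z_\kappa,c\Delta_\kappa)$ over $\overline\kappa$.

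Each $\gamma\in\Gal(\overline\kappa/\kappa)$ preserves $F_1$. Through $\iota$, its action on $Z_\kappa\otimes\overline\kappa$ amounts to an isomorphism over $\overline\kappa$ between $(Z_1,\Delta_1)$ and its conjugate by $\gamma|_{F_1}$. There are finitely many conjugates, and the isomorphism schemes are finite over $F_1$. So all these isomorphisms are defined over one finite extension $F$ of $F_1$, which we take Galois over $\kappa_0$. Then every $\gamma$ preserves $F$ and the function field of $Z_1\otimes F$.

Let $T$ be a smooth projective model of $F$ that maps to $\cK'$, and let $(Z,c\Delta)\to T$ be the induced family. For $\kappa'$ take a finite Galois extension of $\kappa$ that contains $F$ and over which $\iota$ is defined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibered power}]
We may shrink $B$ at any time. In particular, we assume that $B$ is smooth and that $U\to B$ is flat with geometrically integral fibers. Let $X$ be the closure of $U$ in $\bP^r\times B$, let $D=X\setminus U$, and let $\kappa=k(B)$.

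\smallskip
\emph{Step 1: a stable pair.} Choose a log smooth model $(P,\Delta_P)$ of $U_\kappa$ with a morphism $P\to X_\kappa$, so that $\Delta_P$ is the preimage of $D_\kappa$. Choose a rational $c\in(\frac12,1)$ such that $K_P+c\Delta_P$ is big. By \cite{BCHM10}, the klt pair $(P,c\Delta_P)$ has a log canonical model $(Z_\kappa,c\Delta_\kappa)$. It is a klt stable pair, and its formation commutes with field extension. After any extension of $\kappa$ we have:
\begin{enumerate}
\item[(a)] a prime divisor on $Z_\kappa$ that is not in $\Delta_\kappa$ has its center on $X_\kappa$ not contained in $D_\kappa$;
\item[(b)] a divisor $E$ with $a(E,Z_\kappa,c\Delta_\kappa)<1$ has its center on $X_\kappa$ contained in $D_\kappa$.
\end{enumerate}
Property (a) holds because $P\dashrightarrow Z_\kappa$ extracts no divisors and $\Delta_\kappa$ is the pushforward of $\Delta_P$. For (b), we have $a(E,P,c\Delta_P)\le a(E,Z_\kappa,c\Delta_\kappa)<1$ by \cite[Proposition 3.51]{KM98}. Since $P$ is smooth, the center of $E$ on $P$ lies in $\Delta_P$.

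\smallskip
\emph{Step 2: the variety $W$.} Apply Lemma \ref{lem:descent} to get $\kappa'$, $G$ and $g\colon(Z,c\Delta)\to T$. Apply Theorem \ref{thm:toroidal} to $g$ and $\Supp\Delta$. Replace $T$ by the resulting modification and the stable family by its pullback. We now have a log smooth morphism $f\colon(Y,\Lambda)\to(T,\Sigma)$ and a birational morphism $\mu\colon Y\to Z$ over $T$. As $Z$ is normal, Zariski's main theorem shows that $\mu$ still embeds $Y\setminus\Lambda$ as an open subset of $Z\setminus\Delta$.

Let $H$ be the sum of the horizontal components $E$ of $\Lambda$ with $a(E,Z,c\Delta)<1$. We claim that
\begin{equation}\label{eq:compare}
K_Y+H+f^{-1}(\Sigma)_{\red}\ge\mu^*(K_Z+c\Delta+g^*\Sigma).
\end{equation}
The right side is $K_Y+\sum(1-a_E)E$, where $a_E=a(E,Z,c\Delta+g^*\Sigma)$. All $a_E$ are nonnegative by Theorem \ref{thm:stable}(2), which settles the components of $H$ and of $f^{-1}(\Sigma)$. The other components of $\Lambda$ are horizontal and have $a_E\ge1$ by the definition of $H$. A prime divisor not in $\Lambda$ has $a_E=1$. This proves \eqref{eq:compare}.

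It follows that the divisor $M$ of \eqref{eq:M} is at least $\mu^*(K_{Z/T}+c\Delta)$, so it is big by Theorem \ref{thm:stable}(3). The group $G$ acts on $k(Y)=k(Z)$ and preserves $k(T)$. By Theorem \ref{thm:quotient} we can fix $n$ such that the variety $W=V^\circ/G$ of \eqref{eq:W} is of log general type. Its dimension is positive.

\smallskip
\emph{Step 3: comparison with $U$.} After shrinking $B$, there is a finite \'etale $G$-cover $B'\to B$ with function field $\kappa'$, together with a dominant morphism $B'\to T\setminus\Sigma$. We denote base change to $B'$ by a prime. We have a birational map $\psi\colon Y'\dashrightarrow X'$ over $B'$, and the generic fiber of $Y'$ is a resolution of $Z_\kappa\otimes\kappa'$.

Let $\Xi$ be the union of the indeterminacy locus of $\psi$ and the closure of $\psi^{-1}(D')\setminus\Lambda'$. By (a), it has codimension at least two in the generic fiber. After shrinking $B$ it has codimension at least two in $Y'$. All components of $H'$ dominate $B'$, so by (b) they map into $D'$. Thus \eqref{eq:sandwich} holds. Proposition \ref{prop:cusps} gives an integer $e$ and a dense open subset of $Y'$, and we shrink the latter so that $\psi$ maps it isomorphically onto an open subset $U^\circ\subseteq U'$. Let $\beta\colon U^\circ\to Y\setminus H$ be $\psi^{-1}$ followed by the projection. For almost all $v$ we then have:
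\begin{enumerate}
\item[$(*)$] if $u\in U^\circ(k)$ lies on no $v$-cusp of its fiber of degree at most $e$, then $\beta(u)$ is $v$-integral on $Y\setminus H$.
\end{enumerate}

\smallskip
\emph{Step 4: the morphism $\Psi$.} Applying $\beta$ to each coordinate gives a dominant rational map $U^n_B\times_BB'\dashrightarrow Y_n$, and hence a dominant rational map $\chi$ to $V$. By Lemma \ref{lem:descent}, $\chi$ is equivariant when $G$ acts on the source through $B'$. Choose a $G$-stable dense open subset $O'$ of the source on which $\chi$ is a morphism to $V^\circ$ and all $n$ coordinates lie in $U^\circ$. Then $O=O'/G$ is open in $U^n_B$, and $\chi$ descends to a dominant morphism $\Psi\colon O\to W$.

Let $x\in O(k)$ be as in the theorem and let $x'\in O'(k)$ be a lift. For $\gamma\in G$, the point $\gamma x'$ consists of the same $n$ points of $U_b$, placed over another lift of $b$. By $(*)$, all the points
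\[\pr_i\rho(\gamma\chi(x'))=\pr_i\rho(\chi(\gamma x'))=\beta(\pr_i(\gamma x'))\]
are $v$-integral on $Y\setminus H$. Since $V$ is projective, the description \eqref{eq:W} of $V^\circ$ spreads out and shows that $\chi(x')$ is $v$-integral on $V^\circ$. Hence $\Psi(x)$ is $v$-integral on $W$. Only finitely many residue characteristics were excluded, and they do not depend on $x$.
\end{proof}

\section{Uniform bounds}\label{sec:uniform}

In this section we assume Conjecture \ref{conj:LV} and fix a gauge $\ve$. All three main theorems are consequences of the following statement.

\begin{thm}\label{thm:general}
Given $r,\delta$ and $d$, there is an integer $N$ with the following property. Let $L$ be a number field of degree at most $d$, and let $U\subseteq\bP^r$ be a locally closed subset of complexity at most $\delta$ defined over $L$. Then the $\ve$-integral points of $U(L)$ are covered by closed subvarieties $Z_1,\dots,Z_s$ of $U$ defined over $L$, such that $\sum\deg Z_i\le N$ and each $Z_i$ is either a point or not of log general type.
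\end{thm}

We begin by lowering the dimension by one, following the correlation argument of \cite{CHM97,Has96}.

\begin{prop}\label{prop:hypersurface}
Given $r$ and $\delta$, there is an integer $\delta'$ with the following property. Let $U\subseteq\bP^r$ be a positive-dimensional variety of log general type and of complexity at most $\delta$, defined over $\Q$. Then the $\ve$-integral points of $U(\Q)$ lie on a hypersurface of degree at most $\delta'$ that is defined over $\Q$ and does not contain $U$.
\end{prop}

\begin{proof}
The forms of a given degree that vanish on a set of rational points are spanned by forms with rational coefficients. So it is enough to find the hypersurface over $k$.

Both $\oU$ and $\partial U$ are cut out by $\binom{r+\delta}{r}$ forms of degree $\delta$ over $\Q$. Thus every $U$ in question is, as a set, the fiber over a rational point of one family over the affine space $\mathbf B$ of their coefficients. By noetherian induction, it suffices to find, for each closed subvariety $B\subseteq\mathbf B_k$, a bound valid for the points of $\mathbf B(\Q)$ in some dense open subset of $B$.

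Changing notation, let $U\subseteq\bP^r\times B$ be the reduced family over $B$. Shrink $B$ so that it is affine and $U\to B$ is flat with geometrically reduced fibers. Suppose that the generic fiber fails to be geometrically integral, positive-dimensional or of log general type. Then so do all fibers over a dense open subset, by Lemma \ref{lem:general fiber} in the last case, and there is nothing to prove. Otherwise, take $n$, $e$ and $\Psi\colon O\to W$ from Theorem \ref{thm:fibered power}.

For $b\in B(k)\cap\mathbf B(\Q)$, let $I_b$ be the set of $\ve$-integral points of $U_b(\Q)$. Let $I=\bigcup_bI_b^n\subseteq U^n_B(k)$. Choose a number field $K$ over which $B$, $O$, $W$ and $\Psi$ are defined. Choose $S$ so large that $W$ has a model over $\cO_{K,S}$, that the conclusion of Theorem \ref{thm:fibered power} holds away from $S$, and that $\ve(p)\ge e$ for $p\notin S$. Then $\Psi(I\cap O)$ consists of $\cO_{K,S}$-points of the model. By Conjecture \ref{conj:LV} it is not dense in $W$, so $I$ is not dense in $U^n_B$.

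Hence there is a form $F$ on $(\bP^r)^n$ of some multidegree $(\delta',\dots,\delta')$, with coefficients regular on $B$, that vanishes on $I$ but not on $U^n_B$. Shrink $B$ so that no $F_b$ vanishes identically on $U_b^n$. Let $A_b$ be the space of forms of degree $\delta'$ modulo those vanishing on $U_b$, and choose homogeneous coordinates for the points of $I_b$. If the evaluation map $A_b\to k^{I_b}$ were injective, then $A_b^{\otimes n}\to k^{I_b^n}$ would be injective too. But $F_b$ is a nonzero element of its kernel. So some form of degree $\delta'$ vanishes on $I_b$ and not on $U_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
First let $L=\Q$. We argue by induction on $\dim U$, for all $\delta$ at once. The irreducible components of $U$ over $k$ are bounded in number and in complexity. Let $U_0$ be one of them. If $U_0$ is not defined over $\Q$, its rational points lie in the intersection of its conjugates. If $U_0$ is defined over $\Q$, positive-dimensional and of log general type, its $\ve$-integral rational points lie in the hypersurface section given by Proposition \ref{prop:hypersurface}. In both cases we get a closed subset over $\Q$ of smaller dimension and bounded complexity. By Lemma \ref{lem:functorial}(1), the $\ve$-integral points of $U$ remain $\ve$-integral on $U_0$ and on this subset, so the induction hypothesis applies. In the remaining case we take $U_0$ as one of the $Z_i$. This proves the theorem for $d=1$.

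For general $L$ we restrict scalars. Let $\iota_1,\dots,\iota_l\colon L\to k$ be the embeddings, with $\iota_1$ the inclusion, and let $U_j$ be the conjugate of $U$ by $\iota_j$. Consider
\[U^\natural=U_1\times\dots\times U_l\subseteq\bP^{(r+1)^l-1}.\]
The group $\Gal(k/\Q)$ acts semilinearly on $(k^{r+1})^{\otimes l}$, permuting the factors as it permutes the $\iota_j$. By Galois descent there is a basis of invariant vectors. In the corresponding coordinates $U^\natural$ is defined over $\Q$, and $x^\natural=(\iota_1x,\dots,\iota_lx)$ is a rational point for each $x\in U(L)$. The ambient dimension and the complexity of $U^\natural$ are bounded in terms of $r,\delta,d$. If $x$ is $\ve$-integral, then so is $x^\natural$ by Lemma \ref{lem:functorial}(2) and (3).

Let $Z_i^\natural\subseteq U^\natural$ be the subvarieties given by the case $d=1$, and let $Z_{i,j}$ be the closure of the image of $Z_i^\natural$ in $U_j$. The $Z_{i,1}$ are defined over $L$ and cover the $\ve$-integral points of $U(L)$. Their total degree is bounded by \eqref{eq:projection degree}. Since $Z_i^\natural$ is defined over $\Q$, the varieties $Z_{i,1},\dots,Z_{i,l}$ are conjugate. If $Z_{i,1}$ were positive-dimensional and of log general type, then all of them would be, and so would $Z_i^\natural$ by Lemma \ref{lem:product}. This is excluded, so we can take $Z_i=Z_{i,1}$.
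\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{main:uniformity}]
Apply Theorem \ref{thm:general} with the gauge that is $0$ on $S$ and $\infty$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:abelian}]
The divisor $3D$ is very ample and $h^0(3D)=3^gD^g/g!$. So $U=A\setminus D$ embeds over $L$ into a projective space, with dimension and complexity bounded in terms of $g$ and $\delta$. The points to be counted are stably $S$-integral by Proposition \ref{prop:abelian}.

By Theorem \ref{main:uniformity} it remains to see that $U$ is hyperbolic. Let $(P,\Delta)$ be a log smooth model of a positive-dimensional closed subvariety of $U$, with its morphism $\pi\colon P\to A$. Some invariant form on $A$ pulls back to a nonzero top form on $P$, so $K_P$ is effective. Moreover $\Delta=\Supp\pi^*D$ is big. Hence $K_P+\Delta$ is big.
\end{proof}

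\begin{proof}[Proof of Theorem \ref{main:affine}]
For $e\ge0$, consider pairs consisting of a point $b$ of $\cB$ and a non-constant morphism $\Gm\to\cU_b$ given by Laurent polynomials with exponents in $[-e,e]$. They are parameterized by a scheme $\cM_e$ of finite type over $\Z$, and $\cM_0$ is empty. By hypothesis $\cM_e(k)=\emptyset$, so $\cM_e$ has points in only finitely many characteristics. We therefore get a gauge by setting $\ve(p)=0$ for $p\in S$ and
\[\ve(p)=\sup\{e:\cM_e(\overline{\mathbb F}_p)=\emptyset\}\quad\text{for }p\notin S.\]

Let $b\in\cB(\cO_{L,S})$. Suppose that $x\in\cU_b(\cO_{L,S})$ lies on a $v$-cusp of degree $e$, with $p=p(v)\notin S$. The normalization of the curve given by Proposition \ref{prop:affine} defines a point of $\cM_e(\overline{\mathbb F}_p)$, because each coordinate function has poles of order at most $e$. Hence $e>\ve(p)$. So every point of $\cU_b(\cO_{L,S})$ is $\ve$-integral. The fibers $U_b$ have bounded complexity, and Theorem \ref{thm:general} gives the result.
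\end{proof}

\section{Examples}\label{sec:examples}

We close with two unconditional examples in which integral points are not uniformly bounded. Both are variants of the rescaling construction in \cite{Abr97b}.

\subsection{One bad fiber}

The hypothesis of Theorem \ref{main:affine} is needed also on the fibers whose points are not being counted.

\begin{exa}\label{exa:one fiber}
Consider the family $\{xw=1,\ z(x-1)=t\}$ over the affine $t$-line. For $t\ne0$ the fiber is the hyperbolic curve $\bP^1\setminus\{0,1,\infty\}$, while the fiber over $0$ is the union of $\Gm$ and $\bA^1$. For $t=\prod_{i=1}^n(2^i-1)$, the values $x=2,4,\dots,2^n$ give $n$ points over $\Z[\frac12]$.
\end{exa}

\subsection{Integral points on stable pairs}

In dimension two, integrality on a model with stable fibers does not give uniformity, even for hyperbolic surfaces.

\begin{exa}\label{exa:stable pairs}
Let $E$ be an elliptic curve of positive rank over $\Q$. Let $h=h_1/h_0$ be a non-constant function on $E$ over $\Q$ with simple poles, written as a ratio of sections without common zeros. On $Y=E\times E\times\bP^1$ we use the coordinates $(P,Q,z)$ with $z=z_1/z_0$, and we put $Y_\infty=\{z_0=0\}$. Let $q$ be the equation of the divisor $\{Q=0\}$. For $t\in\bA^1$ set
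\[u_t=tz_0h_1(P)-z_1h_0(P),\qquad\Gamma_t=\{q=u_t=0\}.\]
For $t\ne0$ the curve $\Gamma_t$ is the graph of $th$, and $\Gamma_0$ is nodal. Every $\Gamma_t$ meets $Y_\infty$ transversally, in a finite set that does not depend on $t$. Fix a sufficiently ample line bundle $\cL$ on $Y$, and define
\[X_t=\{\alpha q+\beta u_t=0\}\in|\cL|,\qquad D_t=X_t\cap Y_\infty,\]
where $\alpha,\beta$ are general sections, over $\Q$, of the appropriate line bundles.

\emph{Every $(X_t,D_t)$ is a stable pair.} We check that $X_t$ has only ordinary double points, none of them on $D_t$, and that $D_t$ is nodal. Away from $\Gamma_t$, the sections $\alpha q+\beta u_t$ generate $2$-jets. There, a worse singularity of $X_t$ imposes five conditions at a point of the fourfold $Y\times\bA^1$. A singularity of $X_t$ on $Y_\infty$, or a non-nodal singularity of $D_t$, imposes four conditions at a point of the threefold $Y_\infty\times\bA^1$. At the nodes of $\Gamma_0$ and at $\Gamma_t\cap Y_\infty$ we have $\alpha\neq0$, so $X_t$ and $D_t$ are smooth there. At the other points of the surface $\bigcup_t\Gamma_t\times\{t\}$, a singularity imposes the two conditions $\alpha=\beta=0$, and degeneracy of the quadratic part $q\,d\alpha+u_t\,d\beta$ imposes a third. So none of the bad cases occurs for general $\alpha,\beta$. Finally, $X_t$ is connected and $K_{X_t}+D_t$ is ample by adjunction. In particular, $U_t=X_t\setminus D_t$ is a surface of log general type.

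\emph{For $t\ne0$ the surface $U_t$ is hyperbolic.} A curve in $E\times E\times\bA^1$ that is not of log general type is either a line $\{a\}\times\bA^1$ or a translate of an elliptic curve in a slice $E\times E\times\{z\}$. If it lies on $X_t$, its degree is bounded in terms of $\cL$. Together with $t$, such curves therefore move in finitely many families of dimension three. For $t\ne0$ none of them is $\Gamma_t$, so containing one imposes at least four conditions on $(\alpha,\beta)$. Hence none lies on $X_t$.

\emph{The number of integral points is unbounded.} For a suitable $S$, the family extends to a family $(\cX,\cD)$ over the affine line over $\cO_{\Q,S}$ all of whose fibers have the singularities above and ample log canonical divisor. Let $P_1,\dots,P_n\in E(\Q)$ be distinct points that are not poles of $h$. Choose an integer $t\ne0$ such that all $th(P_i)$ are integers. Then the points $(P_i,0,th(P_i))$ are $n$ distinct $S$-integral points of $\cX_t\setminus\cD_t$.

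These points lie on $\Gamma_t\cap U_t$, which is the fixed affine curve $E\setminus h^{-1}(\infty)$. By Siegel's theorem, only boundedly many of them are stably $S$-integral on this curve. So the subvariety property of \cite{ADT22} fails without a hypothesis on the reductions, such as the positivity of the log cotangent sheaf assumed there.
\end{exa}

\end{document}
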